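\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\MS}{\mathcal{MS}}
\newcommand{\IS}{\mathcal{IS}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The Kakimizu complex up to additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kakimizu complex of a genus $g$ knot in the 3-sphere lies within distance $4g$ of an isometrically embedded lattice, and that the complex of incompressible Seifert surfaces of genus at most $\ell$ lies within distance $\ell+3g$ of the same lattice. These constants are optimal for all $\ell\geq g\geq 2$, and we also find the optimal constants for $g=1$. With no bound on the genus, the complex need not be quasi-Euclidean, even for a hyperbolic knot.
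\end{abstract}

\maketitle

\section{Introduction}

The incompressible Seifert surfaces for a knot $K\subset S^3$, taken up to isotopy, are the vertices of a simplicial complex $\IS(K)$ introduced by Kakimizu~\cite{K}. Its simplices are the sets of vertices that can be realized disjointly. Let $\IS_\ell(K)$ be the subcomplex spanned by the surfaces of genus at most $\ell$. If $K$ has genus $g$, then $\IS_g(K)$ is the \emph{Kakimizu complex} $\MS(K)$. In each of these complexes, we measure the distance between vertices by edge paths.

These complexes are connected~\cite{S-T,K,C-S} and contractible~\cite{P-S,PYZC}. Johnson, Pelayo and Wilson~\cite{JPW} proved that $\MS(K)$ is quasi-isometric to $\mathbb Z^n$. By their work and that of Banks~\cite{Ba}, $n+1$ is the number of non-fibered core blocks in the JSJ decomposition of the knot exterior, with $n=0$ if there are none. We keep this meaning of $n$ throughout. The quasi-isometry in~\cite{JPW} comes from a cocompact group action, and its constants are not controlled.

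For atoroidal knots, where $n=0$, explicit bounds are known. Pelayo~\cite{P} and Sakuma-Shackleton~\cite{S-S} bounded the diameter of $\MS(K)$ quadratically in $g$, and the latter found examples of diameter at least $2g-1$. Chen-Shen~\cite{C-S} obtained the linear bound $6g-4$, together with the bound $2\max\{4\ell+g-2,\,3\ell+3g-4\}$ for the diameter of $\IS_\ell(K)$.

Our aim is to determine the metric on $\IS_\ell(K)$ up to an additive error, for every knot and every $\ell$. The model is the rank $n$ lattice
$$\Lambda_n=\mathbb Z^{n+1}/\mathbb Z(1,\dots,1),\qquad \|a\|=\max_i a_i-\min_i a_i,$$
which is the vertex set of the Coxeter complex of type $\widetilde A_n$ with its edge path metric. Put
$$c=4g\ \text{ if } g\geq 2,\qquad c=2\ \text{ if } g=1.$$

\begin{Thm}
\label{mainthm}
Let $K\subset S^3$ be a knot of genus $g\geq 1$ and let $\rho$ be a vertex of $\MS(K)$. There is an isometric embedding $\iota:\Lambda_n\to\MS(K)$ with $\iota(0)=\rho$ such that:
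\begin{enumerate}
\item $\iota$ has a $1$-Lipschitz left inverse defined on all vertices of $\IS(K)$. In particular, $\iota$ is an isometric embedding into every $\IS_\ell(K)$.
\item For every $\ell\geq g$, each vertex of $\IS_\ell(K)$ is within distance $\ell-g+c$ of $\iota(\Lambda_n)$ in $\IS_\ell(K)$.
\end{enumerate}
\end{Thm}

Thus the quasi-isometry of~\cite{JPW} can be given multiplicative constant one and an additive constant that depends only on the genus, and it persists for surfaces that are not of minimal genus. When $n=0$, the diameter of $\IS_\ell(K)$ is at most $2\ell+2g$. This improves the bounds of~\cite{C-S} (for $\MS(K)$, when $g\geq 3$) and does not require $K$ to be atoroidal. The constant in Theorem~\ref{mainthm} cannot be lowered for any $g$ or $\ell$.

\begin{Thm}
\label{sharpthm}
For every $g\geq 1$ there is a knot $K$ of genus $g$ with $n=0$, and a vertex $\rho$ of $\MS(K)$, with the following property. For every $\ell\geq g$, some vertex of $\IS_\ell(K)$ is at distance exactly $\ell-g+c$ from $\rho$, and $\IS_\ell(K)$ has diameter exactly $2(\ell-g)+c$.
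\end{Thm}

In particular, the largest finite diameter of the Kakimizu complex of a knot of genus $g\geq 2$ is exactly $4g$. The extremal knots are satellites, and we do not claim that the constants are optimal among hyperbolic knots.

One would like to drop the genus bound altogether and conclude that $\IS(K)$ is quasi-Euclidean. This is false. Let $\mathcal T$ be the tree in which every vertex has countably infinite valence.

\begin{Thm}
\label{treethm}
For every $N\geq 1$ there is a hyperbolic knot $K\subset S^3$ such that the product $\mathcal T^N$ embeds quasi-isometrically in $\IS(K)$. For $N=1$ the embedding is isometric. Hence $\IS(K)$ does not embed quasi-isometrically in any finitely generated group.
\end{Thm}

Schultens~\cite{Sch} had found Kakimizu complexes with hyperbolic coarse geometry for the product of a surface with an interval. The proof of Theorem~\ref{treethm} transports a two-dimensional complex of the kind she studied into a knot exterior.

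The paper is organized as follows. In Section~\ref{jsjsect} we cut the knot exterior into chambers and put Seifert surfaces in a standard position. Section~\ref{chambersect} contains the main estimate, which compares two surfaces in one chamber by means of an integer flow on a trivalent graph. Theorem~\ref{mainthm} is proved in Section~\ref{mainsect}, and the examples are built in Sections~\ref{sharpsect} and~\ref{treesect}.

\section{Seifert surfaces and the JSJ decomposition}
\label{jsjsect}

Let $E$ be the exterior of $K$, let $\widehat E$ be its universal cover, and let $\phi:\pi_1(E)\to\mathbb Z$ be the linking number with $K$. A curve is \emph{essential} if it is not null-homotopic in $E$. For a compact surface $F$ we write $x(F)=-\chi(F)$.

A \emph{height function} for a Seifert surface $S$ is a locally constant integer function $h_S$ on the complement of the preimage of $S$ in $\widehat E$ that increases by one across each lift of $S$ in the positive direction. It is unique up to a constant, and $h_S(\gamma y)=h_S(y)+\phi(\gamma)$ for $\gamma\in\pi_1(E)$. For two surfaces $S$ and $R$, the difference $h_S-h_R$ therefore descends to $E\setminus(S\cup R)$. We write $\osc$ for the maximum of a function minus its minimum. Proposition 3.1 of~\cite{K} can be stated as follows.

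\begin{Thm}[\cite{K}]
\label{kakimizu}
The distance between distinct vertices of $\IS(K)$ is the minimum of $\osc(h_S-h_R)$ over their transverse representatives $S$ and $R$. The same formula gives the distance in $\MS(K)$.
\end{Thm}

An incompressible torus $T\subset E$ bounds a solid torus containing $K$ on one side and a non-trivial knot exterior $X_T\subset E$ on the other. The class $\phi$ vanishes on $X_T$ if and only if it vanishes on $T$. As in~\cite{JPW}, the pieces of the JSJ decomposition are called \emph{blocks}, and those on which $\phi\neq 0$ are \emph{core blocks}. Thicken each JSJ torus on which $\phi\neq0$ to a product region, called a \emph{neck}. The closures of the components of the complement of the necks are the \emph{chambers}. A chamber consists of one core block together with some knot exteriors on which $\phi$ vanishes.

A chamber or block is \emph{fibered} if $\phi$ is induced on it by a fibration over the circle, whose fiber may be disconnected. In that case $\phi$ is non-zero on all its incompressible tori, so a chamber is fibered exactly when its core block is.

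A Seifert fibered block is a torus knot exterior, a cable space or a composing space (see~\cite{Bu}). On its boundary torus $T$ closest to $K$, the Seifert fiber is a meridian of $X_T$ or has a non-zero cabling slope. Hence in a Seifert fibered core block $\phi$ is non-zero on the Seifert fiber, and the block is fibered. The core block of a non-fibered chamber $B$ is therefore hyperbolic, which gives:
\begin{itemize}
\item[$(*)$] $B$ contains no essential annulus, and an incompressible torus in $B$ either is boundary parallel or bounds a knot exterior in $B$ on which $\phi$ vanishes.
\end{itemize}
Since $S^3$ contains no Klein bottle, we also have:
\begin{itemize}
\item[$(**)$] If an oriented annulus meets a torus exactly in its two boundary curves, and these are essential, then they are oppositely oriented in the torus.
\end{itemize}

\begin{Lem}
\label{norm}
Let $S$ be a minimal genus Seifert surface, and let $Z\subset E$ be a compact submanifold bounded by tori that meet $S$ transversely in essential curves. Then $x(S\cap Z)$ is the Thurston norm of $\phi|_Z$.
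\end{Lem}

\begin{proof}
Take a norm minimizing surface $F\subset Z$ dual to $\phi|_Z$. By capping off trivial boundary curves and joining oppositely oriented ones, we may assume that it meets each boundary torus in coherently oriented non-trivial curves. Its boundary is homologous to that of $S\cap Z$, so after adding boundary parallel annuli the two boundaries agree. These curves are essential, so $F$ has no disk components. Discard any spheres.

Now $F\cup(S\setminus Z)$ is built from pieces with $x\geq 0$, and its component with boundary is a Seifert surface. Hence $x(S)\leq x(F)+x(S)-x(S\cap Z)$, so $x(S\cap Z)$ is at most the norm. The reverse inequality holds because $S\cap Z$ has no disk or sphere components.
\end{proof}

\begin{Lem}
\label{companion}
Let $T$ be an incompressible torus with $\phi|_T\neq0$ that meets a minimal genus Seifert surface $S$ transversely in essential curves. Then $S\cap X_T$ consists of coherently oriented Seifert surfaces for $X_T$ and boundary parallel annuli.
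\end{Lem}

\begin{proof}
Let $X_T$ be the exterior of a knot $J$, and let $S\cap X_T$ represent $w>0$ times a generator of $H_2(X_T,T)$. Its boundary curves are longitudes, and each component represents $0$ or $\pm1$ times the generator. By Lemma~\ref{norm}, $x(S\cap X_T)=w(2g(J)-1)$. So exactly $w$ components represent the generator, each with $x=2g(J)-1$, and the others are annuli.

An incompressible annulus with longitudinal boundary in a knot exterior is boundary parallel. By Gabai~\cite[Corollary 8.3]{G}, a non-separating closed oriented surface in the $0$-surgery on $J$ has genus at least $g(J)$. So each of the other $w$ components has genus at least $g(J)$, and hence has only one boundary curve.
\end{proof}

A minimal genus Seifert surface is \emph{standard} if it meets each boundary torus of each chamber in coherently oriented essential curves, each neck in annuli joining the two ends, and each fibered chamber in a fiber.

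\begin{Prop}
\label{standard}
Every minimal genus Seifert surface is isotopic to a standard one. If $S$ is standard, $B$ is a chamber and $S\cap B$ has $b$ boundary curves, then $x(S\cap B)+b\leq 2g$.
\end{Prop}

\begin{proof}
Minimize the number of curves in which $S$ meets the central tori of the necks. These curves are then essential, and Lemma~\ref{companion} shows that they are coherently oriented. We may assume that $S$ is a product in each neck. In a fibered chamber, $S$ is a norm minimizing incompressible surface with coherent boundary in the fibered class, so it is isotopic to a fiber~\cite{T}.

Let $T_0$ be the torus of $\partial B$ closest to $K$, let $T_1,T_2,\dots$ be the others, and put $w_j=|S\cap T_j|$. For $j\geq1$ we have $x(S\cap X_{T_j})\geq w_j$ by Lemma~\ref{companion}. The part of $S$ between $T_0$ and $K$ is connected, because no non-zero multiple of a longitude bounds in a solid torus. It has $w_0+1$ boundary curves, so it has $x\geq w_0-1$. (If $T_0=\partial E$, it is absent and $w_0=1$.) Adding up gives $2g-1\geq x(S\cap B)+b-1$.
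\end{proof}

\section{Two surfaces in one chamber}
\label{chambersect}

This section is devoted to the following estimate.

\begin{Prop}
\label{chamber}
Let $S$ and $R$ be standard, let $f=h_S-h_R$, and let $B$ be a chamber. After an isotopy of $S$ that preserves $B$ and is supported near $B$, the surfaces are transverse in $B$, disjoint on $\partial B$, and $\osc_B f\leq c$.
\end{Prop}

Counting the levels of $f$ by Euler characteristic is an idea of Sakuma-Shackleton~\cite{S-S}, and Chen-Shen~\cite{C-S} used annulus surgery to confine the levels where it is negative. What yields the exact constant is the flow of Claim~\ref{flow}.

If $B$ is fibered, we make $S\cap B$ and $R\cap B$ distinct fibers of one fibration, and then $\osc_Bf=1$. From now on $B$ is not fibered. By Lemma~\ref{norm}, the surfaces $S\cap B$ and $R\cap B$ have the same value of $x(\cdot)$, which we call $x$. They also have the same number $b$ of boundary curves. By $(*)$ and $(**)$ they have no annulus components, so $x\geq1$. Recall that $x+b\leq 2g$.

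\begin{Claim}
\label{tubes}
After an isotopy as in Proposition~\ref{chamber}, there is a connected submanifold $Z$ in the interior of $B$, bounded by tori that meet $S\cup R$ in essential curves, such that:
\begin{enumerate}
\item $S\cap Z$ and $R\cap Z$ are disjoint, and all their components have negative Euler characteristic.
\item Each component $W$ of $\overline{B\setminus Z}$ meets $Z$ in a single torus $T_W$, and meets $S$ and $R$ in annuli. Either $W$ is a collar of a torus of $\partial B$, or $\partial W=T_W$ and $\phi|_W=0$.
\item In a collar, the annuli of $S$ that reach $\partial B$ are disjoint from the annuli of $R$ that reach $\partial B$.
\end{enumerate}
\end{Claim}

\begin{proof}
Make the surfaces disjoint on $\partial B$ and remove the inessential curves of $S\cap R\cap B$. The remaining curves cut $S\cap B$ and $R\cap B$ into pieces, none of them disks. Let $U$ be a regular neighborhood of the union of $\partial B$, these curves and the annular pieces. It is fibered by essential circles on which $\phi$ vanishes, so its frontier consists of tori, none contained in a ball.

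A compressible frontier torus therefore bounds a solid torus in $B$, on which $\phi$ must vanish. Together with $(*)$, this shows that each frontier torus cuts off a \emph{small side}, which is a collar or a submanifold on which $\phi=0$. The Thurston norm of $\phi$ is zero on a small side, so by Lemma~\ref{norm} a small side meets $S$ and $R$ only in annuli.

Since $x\geq 1$, some component $Z$ of $\overline{B\setminus U}$ meets a non-annular piece. It lies in no small side, so its complementary components are the small sides of its boundary tori. This gives (1) and (2). By $(**)$, the annuli that reach $\partial B$ run from one end of their collar to the other. Choose a product structure on the collar in which those of $R$ are vertical. An isotopy fixing $T_W$ makes those of $S$ vertical as well, which gives (3).
\end{proof}

We call the components $W$ \emph{tubes}, and the curves of $(S\cup R)\cap T_W$ the \emph{cuffs} of $W$. Let $s(W)$ and $r(W)$ be the numbers of annuli of $S$ and $R$ in $W$.

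\begin{Claim}
\label{tubebound}
For each tube, $\osc_Wf\leq s(W)+r(W)$. Moreover, each value of $f$ on $W$ is within $\min\{s(W),r(W)\}$ of a value of $f$ on $T_W$.
\end{Claim}

\begin{proof}
If $\phi|_W=0$, put $W_0=W$. If $W$ is a collar, let $W_0$ be $W$ cut along one vertical annulus of $R$. A choice of lift makes $h_S$ and $h_R$ into functions on $W_0$. Each annulus of $S$ contributes at most one to the oscillation of $h_S$ on $W_0$. For a collar, this is because the vertical annuli of $S$ miss the cut, while each other annulus separates $W$ and so contributes the indicator function of one of its sides. Thus $\osc_{W_0}h_S\leq s(W)$, and likewise $\osc_{W_0}h_R\leq r(W)$. The first statement follows.

Every component of $W\setminus R$ lies in $W_0$ and reaches $T_W$, and $h_R$ is constant on it. So every value of $f$ on $W$ is within $s(W)$ of a value on $T_W$. By symmetry the same holds with $r(W)$.
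\end{proof}

Cut $S\cap Z$ and $R\cap Z$ into pairs of pants; there are $x$ in each. A pair of pants or a cuff has \emph{level} $k$ if $f$ takes the values $k-1$ and $k$ on its two sides. Pants that share a cutting curve have the same level. The cuffs of level $k$ on $T_W$ bound the subset $\{f\geq k\}$ of $T_W$. So their number is even, and it is non-zero exactly when $\min_{T_W}f<k\leq\max_{T_W}f$.

It follows that the number of pants of each level is even. Since $Z$ is connected, exactly $\osc_Zf$ levels occur, so
\begin{equation}
\label{thick}
\osc_Zf\leq x.
\end{equation}

Let $G_S$ be the trivalent graph with a vertex for each pair of pants in $S\cap Z$, an edge for each cutting curve, and an edge for each annulus of $S$ in a tube. An annulus that reaches $\partial B$ gives an edge with only one vertex, called a \emph{leg}. Thus $G_S$ has $x$ vertices and $b$ legs. Edges coming from the tube $W$ are \emph{$W$-edges}. Define $G_R$ in the same way.

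\begin{Claim}
\label{flow}
The edges of $G_S$ and $G_R$ can be directed and given non-negative integer weights so that:
\begin{enumerate}
\item At each vertex, the total outgoing weight exceeds the total incoming weight by one.
\item For each tube $W$, all $W$-edges in both graphs have the same weight $\epsilon(W)$.
\item Each vertex is a \emph{split}, with one incoming and two outgoing edges, or a \emph{merge}, with two incoming edges and one outgoing edge. The edge leaving a merge has weight at least two.
\end{enumerate}
\end{Claim}

\begin{proof}
The Thurston norm on $H_2(Z,\partial Z)$ is the maximum of finitely many integral linear functionals~\cite{T}. Choose one, $e$, that attains the norm on the class dual to $\phi|_Z$. For each component $P$ of $S\cap Z$ we have $e(P)\leq x(P)$. By Lemma~\ref{norm} the two sides have the same sum over all $P$, so $e(P)=x(P)$. The same holds for the components of $R\cap Z$.

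Since $Z\subset S^3$, the group $H_2(Z)$ is generated by boundary tori and $H_1(Z)$ is torsion free. So the boundary map embeds $H_2(Z,\partial Z)$ as a direct summand of $H_1(\partial Z)$, and $e$ extends to an integral functional on $H_1(\partial Z)$.

Orient each cuff $\alpha$ as a boundary curve of its pair of pants, and let $e(\alpha)$ units flow out of that vertex through $\alpha$. By $(**)$, this defines a flow along each edge coming from a tube. All cuffs of one tube are parallel, which gives (2). The total flow out of a component $P$ is $x(P)$, the number of its vertices. As $P$ is connected, we can choose integer flows along its cutting curves so that (1) holds.

Direct each edge of non-zero weight along the flow. By (1), at most two edge ends of weight zero meet at a vertex, so the edges of weight zero form disjoint paths and cycles. Direct each of these coherently. A vertex with three outgoing edges would have weights $1,0,0$, and a merge with outgoing weight one would have two incoming edges of weight zero. Both are now excluded, which proves (3).
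\end{proof}

If an edge enters a merge, its \emph{successor} is the edge leaving that merge, which has strictly greater weight. An edge \emph{leads to} each of its iterated successors. A set of edges is \emph{independent} if none of them leads to another. For example, the $W$-edges of either graph are independent.

An edge is \emph{initial} if it does not leave a merge, that is, if it leaves a split or is an incoming leg. Every edge can be traced back through merges to an initial edge of no greater weight. Since successors are unique, distinct members of an independent set trace back to distinct initial edges.

Suppose that the graph has $b^+$ outgoing and $b^-$ incoming legs. Counting edge ends shows that the number of splits minus the number of merges is $b^+-b^-$. Twice the number of splits is therefore $x+b^+-b^-$, and
\begin{equation}
\label{initial}
\#\{\text{initial edges}\}=x+b^+\leq x+b\leq 2g.
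\end{equation}
In particular, an independent set has at most $2g$ elements.

The next two claims concern a pair of tubes $W,W'$ such that, in one of the two graphs, a $W$-edge leads to a $W'$-edge. Put $\epsilon'=\epsilon(W')$, so that $\epsilon'>\epsilon(W)$ and $\epsilon'\geq2$. Call an edge or tube \emph{light} if its weight is less than $\epsilon'$. Call a vertex \emph{useful} if it meets a light edge and meets no $W'$-edge.

\begin{Claim}
\label{useful}
If $\max_{T_{W'}}f<k\leq\max_{T_W}f$, then $G_S\cup G_R$ has at least two useful vertices of level $k$.
\end{Claim}

\begin{proof}
First we show that some light tube has a cuff of level $k$. If not, the cuffs of each light tube have levels all above $k$ or all below $k$, and for $W$ they are all above. Follow the path of successors from a $W$-edge to a $W'$-edge. All its edges but the last are light, so all its merges have level above $k$. But its last merge has a cuff on $T_{W'}$, and so has level below $k$. This is a contradiction.

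No vertex of level $k$ meets a $W'$-edge, so each cuff of level $k$ on a light tube belongs to a useful vertex. Suppose that there is only one useful vertex $P$ of level $k$. Each tube has an even number of cuffs of level $k$. So exactly two boundary curves of $P$ are cuffs of light tubes, and they lie on the same tube. They cobound the annulus $\{f\geq k\}$ in its torus, so they are oppositely oriented and their flows cancel.

The third boundary curve of $P$ therefore has weight one, and it is light because $\epsilon'\geq 2$. So it is not a cuff. It is a cutting curve, and the vertex on its other side is a second useful vertex of level $k$.
\end{proof}

\begin{Claim}
\label{count}
If $G_S$ has $u_S$ useful vertices, then $s(W)+2s(W')+u_S\leq 4g$. The corresponding inequality holds for $G_R$.
\end{Claim}

\begin{proof}
No vertex meets three ends of $W'$-edges, since $\epsilon'$ does not divide one. Let $n_1$ and $n_2$ count the vertices that meet exactly one and two such ends. Let $n_0$ count the vertices that meet neither a light edge nor a $W'$-edge. Let $b'$ count the legs that are $W'$-edges and $b''$ the legs of weight greater than $\epsilon'$. Finally, let $i'$ count the light initial edges and $i''$ the other initial edges. Then
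$$x=u_S+n_0+n_1+n_2,\qquad 2s(W')=n_1+2n_2+b',\qquad s(W)\leq i'.$$
We will show that
\begin{equation}
\label{ntwo}
n_2\leq n_0+i''+b''.
\end{equation}

A split counted by $n_2$ has an outgoing edge of weight exactly $\epsilon'$, which is counted by $i''$. A merge counted by $n_2$ has two incoming $W'$-edges, so its outgoing edge has weight $2\epsilon'+1$. From each such merge, follow successors until they stop. All edges on these paths have weight at least $2\epsilon'+1$, so no path runs through the starting vertex of another.

If $j$ of the paths have the same final edge, they unite at $j-1$ merges, all counted by $n_0$. The final edge is either a leg counted by $b''$ or an edge entering a split. In the second case, one of the edges leaving that split has weight at least $\epsilon'+1$. It is counted by $i''$, and it differs from the edges of weight $\epsilon'$ used above. Different final edges enter different splits, so \eqref{ntwo} follows.

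Combining these relations with \eqref{initial} gives
\begin{align*}
s(W)+2s(W')+u_S&\leq i'+x+n_2-n_0+b'\\
&\leq x+(i'+i'')+(b'+b'')\leq 2(x+b)\leq 4g.
\end{align*}
We used only that $\epsilon'>\epsilon(W)$ and $\epsilon'\geq 2$, so the argument applies to both graphs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chamber}]
Each component of $Z\setminus(S\cup R)$ reaches $\partial Z$, so the maximum and minimum of $f$ on $B$ are attained on tubes. If both are attained on one tube $W$, then Claim~\ref{tubebound} and \eqref{initial} give $\osc_Bf\leq s(W)+r(W)\leq 4g$.

Suppose that they are attained on distinct tubes $W$ and $W'$. If the $W$-edges and $W'$-edges of $G_S$ together form an independent set, then Claim~\ref{tubebound}, \eqref{thick} and \eqref{initial} give
$$\osc_Bf\leq \osc_Zf+s(W)+s(W')\leq x+2g\leq 4g.$$

Otherwise, name the tubes so that a $W$-edge leads to a $W'$-edge. Interchanging $S$ and $R$ replaces $f$ by $-f$, so we may assume that the minimum is on $W'$. By Claim~\ref{useful},
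$$\max_{T_W}f-\max_{T_{W'}}f\leq \tfrac12(u_S+u_R).$$
Apply the second part of Claim~\ref{tubebound} to $W$ and the first part to $W'$. With Claim~\ref{count}, this gives
$$\osc_Bf\leq\tfrac12\big(s(W)+r(W)\big)+\tfrac12(u_S+u_R)+s(W')+r(W')\leq 4g.$$

It remains to improve the bound when $g=1$. Then $x=b=1$, so $B$ is a knot exterior and there is exactly one collar tube $C$. Every cuff on $T_C$ lies on a component of $S\cap Z$ or $R\cap Z$ with negative Euler characteristic. By Lemma~\ref{companion}, each surface therefore meets $T_C$ in one curve. So $S\cap C$ and $R\cap C$ are two disjoint vertical annuli, and $f$ takes the same values on $C$ as on $T_C$.

Each graph has only one edge besides its leg, so the other tubes together contain at most one annulus of each surface. If the maximum and minimum are attained on one tube $W$, then $\osc_Bf\leq s(W)+r(W)\leq2$. Otherwise $\osc_Bf\leq\osc_Zf+1\leq 2$.
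\end{proof}

\section{Proof of the Main Theorem}
\label{mainsect}

We begin with a source of lower bounds on distance. A \emph{gauge} is a function $\Phi$ from height functions of Seifert surfaces to $\mathbb Z\cup\{-\infty\}$, not identically $-\infty$, with three properties: it is invariant under lifts of isotopies of $E$, it satisfies $\Phi(h+1)=\Phi(h)+1$, and $\Phi(h)\leq\Phi(h')$ whenever $h\leq h'$. The difference of two height functions is bounded, so a gauge is always finite.

Disjoint surfaces have height functions with $h\leq h'\leq h+1$. Consequently:
\begin{itemize}
\item[$(***)$] Any gauges $\Phi_0,\dots,\Phi_m$ define a $1$-Lipschitz map from the vertices of $\IS(K)$ to $\Lambda_m$.
\end{itemize}
Below, $\{h\leq k\}$ denotes the closure in $\widehat E$ of the set where $h\leq k$.

\begin{Lem}
\label{gauge}
For each non-fibered chamber $B$ there is a gauge $\Phi_B$ such that, for standard $S$, the value $\Phi_B(h_S)$ depends only on the restriction of $h_S$ to the preimage of $B$.
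\end{Lem}

\begin{proof}
Fix a standard surface $R$ and a component $\widehat B$ of the preimage of $B$. Each component of $B$ cut along $R$ meets $\partial B$ in annuli, and each such annulus runs from the \emph{bottom}, where the normal to $R$ points inward, to the top. If the bottom of a component is connected and carries its fundamental group, then the component is a product~\cite[Theorem 10.2]{H}. Since $B$ is not fibered, this fails for some component.

Hence some region $\widehat C$ of $\widehat B$ cut along the preimage of $R$ has two distinct bottom sheets $F_1$ and $F_2$. Let $k_0$ be the value of $h_R$ on $\widehat C$. For $j=1,2$, choose a plane $\Pi_j\subset\partial\widehat B$ that meets $F_j$, a point $y_j\in\Pi_j$, and an element $t_j$ of the stabilizer of $\Pi_j$ with $\phi(t_j)<0$.

Define $\Phi_B(h)$ to be the infimum of the integers $k$ such that, for all large $m$, the points $t_1^my_1$ and $t_2^my_2$ lie in the same component of $\{h\leq k\}$. Such $k$ exist, because $h$ is bounded above on the positive $t_j$-translates of a fixed path from $y_j$ to $t_jy_j$. Under a lifted isotopy, $t_j^my_j$ moves along the $t_j^m$-translate of a fixed path, on which $h$ tends to $-\infty$. So $\Phi_B$ is isotopy invariant. It is clearly monotone and commutes with adding one.

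If $S$ is standard, then $\{h_S\leq k\}$ meets each boundary plane of $\widehat B$ in a half-plane. A path that leaves $\widehat B$ must return through the same plane, so it can be rerouted through this half-plane. Thus $\Phi_B(h_S)$ can be computed inside $\widehat B$.

Finally, for large $m$ the point $t_j^my_j$ lies on the side of $F_j$ opposite to $\widehat C$. A path in $\widehat B$ between the two points must cross $\widehat C$, so $\Phi_B(h_R)\geq k_0>-\infty$.
\end{proof}

\begin{Lem}
\label{neck}
Let $S$ and $R$ be standard, and disjoint on the two ends of a neck. After isotopies of $S$ and $R$ within the neck, fixing its ends, the maximum and minimum of $h_S-h_R$ on the neck are attained on its ends.
\end{Lem}

\begin{proof}
Identify the neck with $S^1\times(\mathbb R/\mathbb Z)\times[0,1]$ so that the boundary curves of both surfaces are circles of the first factor. Isotope each surface to the product of $S^1$ with a family of straight segments. In the strip $\mathbb R\times[0,1]$, these segments lift to the graphs of affine functions $\sigma_i(u)$ for $S$ and $\tau_i(u)$ for $R$. Index them so that $h_S=i$ between $\sigma_i$ and $\sigma_{i+1}$, and likewise for $R$.

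Then $h_S-h_R\geq j$ somewhere over $u\in[0,1]$ exactly when $\sigma_{i+j}(u)<\tau_{i+1}(u)$ for some $i$. If this affine inequality holds for some $u$, it holds for $u=0$ or $u=1$. The argument for the minimum is the same.
\end{proof}

The next lemma uses the cut-and-paste argument of Scharlemann-Thompson~\cite{S-T} and Kakimizu~\cite{K}. We claim no novelty for it, and include the proof for completeness.

\begin{Lem}
\label{descent}
An incompressible Seifert surface $S$ that is not of minimal genus is disjoint from an incompressible Seifert surface of smaller genus.
\end{Lem}

\begin{proof}
Among all Seifert surfaces of smaller genus that are transverse to $S$ and miss $\partial S$, choose $R$ to minimize $|S\cap R|$. Suppose that $S\cap R\neq\emptyset$. Every curve of $S\cap R$ is essential, since otherwise we could surger $R$ along an innermost disk of $S$.

Let $U$ be the closure of the set where $h_S-h_R$ is maximal. Exchanging $S\cap U$ and $R\cap U$ gives oriented surfaces $S'$ and $R'$ with $x(S')+x(R')=x(S)+x(R)$. Each has one boundary curve and no sphere components. After small isotopies, $S'$ misses $S$, and $R'$ meets $S$ in fewer curves than $R$ does. Either $x(S')<x(S)$ or $x(R')\leq x(R)$. In both cases, discarding closed components contradicts the choice of $R$.

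So $R$ is disjoint from $S$. A Seifert surface of least genus in the complement of $S$ is incompressible, because a compressing disk could be moved off $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $R$ be a standard representative of $\rho$. We spin $R$ around the necks, as in~\cite{E,K,JPW}, but one sheet at a time. On the union of the necks and fibered chambers, choose a fibration $\theta$ over $\mathbb R/\mathbb Z$ that induces $\phi$, has $R$ as its fiber over $0$, and is independent of the second coordinate in each neck $T\times[0,1]$.

Let $a$ assign an integer $a_B$ to each chamber $B$. Define $R_a$ to agree with $R$ in the chambers and, in a neck running from $B$ to $B'$, to be
$$\{(z,u)\in T\times[0,1] : \theta(z)+(1-u)a_B+ua_{B'}=0\}.$$
This surface has the same Euler characteristic as $R$. A closed component would meet some torus coherently and so fail to separate $S^3$. Hence $R_a$ is a standard minimal genus Seifert surface. It has a height function equal to $h_R+a_B$ over each chamber $B$.

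Adding a constant to $a$ does not change $R_a$. If $B$ is fibered, we may let $a_B$ vary through real values, using the fiber $\{\theta+a_B=0\}$ in $B$. So the isotopy class of $R_a$ depends only on the non-fibered coordinates of $a$ modulo constants. This defines a map $\iota:\Lambda_n\to\MS(K)$ with $\iota(0)=\rho$.

Suppose that all coordinates of $a-a'$ are $0$ or $1$. In each chamber, push $R_a$ slightly off $R_{a'}$, to the side that keeps the difference of heights in $\{0,1\}$. By Lemma~\ref{neck} and Theorem~\ref{kakimizu}, the two vertices are equal or adjacent. Every element of $\Lambda_n$ of norm $k$ is a sum of $k$ vectors with coordinates in $\{0,1\}$, so $\iota$ is $1$-Lipschitz.

Normalize the gauges of Lemma~\ref{gauge} so that $\Phi_B(h_R)=0$. Then $\Phi_B(h_{R_a})=a_B$, so by $(***)$ they define a $1$-Lipschitz left inverse to $\iota$. (If all chambers are fibered, use the constant map.) This proves (1), and shows that $\iota$ is isometric.

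Now let $S$ be any standard surface. Apply Proposition~\ref{chamber} in every chamber, and put $a_B=\min_B(h_S-h_R)$. Then $h_S-h_{R_a}$ takes values in $[0,c]$ on every chamber. By Lemma~\ref{neck} we can arrange the same on every neck. By Theorem~\ref{kakimizu}, the vertex of $S$ is within distance $c$ of $\iota(\Lambda_n)$ in $\MS(K)$.

Finally, by Lemma~\ref{descent}, every vertex of $\IS_\ell(K)$ is joined to $\MS(K)$ by a path in $\IS_\ell(K)$ of length at most $\ell-g$. This proves (2).
\end{proof}

\section{Sharpness of the constant}
\label{sharpsect}

A compact orientable 3-manifold with non-empty boundary is \emph{excellent} if it is irreducible, is boundary irreducible, is not a ball, and contains no essential annulus or torus. An excellent manifold bounded by tori is hyperbolic~\cite{T2}. A system of arcs is \emph{excellent} if its exterior is. We need the following cases of Theorem 1.1 and Lemma 2.1 of Myers~\cite{M}.

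\begin{Thm}[\cite{M}]
\label{myers}
\
\begin{enumerate}
\item In a compact connected orientable 3-manifold with no boundary spheres, every non-empty system of properly embedded arcs is homotopic, fixing endpoints, to an excellent one.
\item Let $Z$ be a compact connected orientable 3-manifold bounded by tori. Let $F\subset Z$ be a properly embedded orientable surface that meets every boundary torus, in non-trivial curves, and whose components have negative Euler characteristic. If every component of $Z$ cut along $F$ is excellent, then $Z$ is excellent.
\end{enumerate}
\end{Thm}

In the situation of (2), $F$ is incompressible because the pieces are boundary irreducible. It is then boundary incompressible as well, because $\partial Z$ consists of tori.

Let $V$ be a solid torus. A \emph{shallow annulus} is a boundary parallel annulus in $V$ bounded by two meridians, and its \emph{pocket} is the region of parallelism. A \emph{fin} is a thin annulus joining a meridian to a parallel curve in the interior of $V$, its \emph{free edge}. Tubing a surface along an arc removes a neighborhood of the arc from the region on one side and adds a 1-handle to the region on the other. Attaching a band to free edges removes a neighborhood of its core arc from the surrounding region.

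\begin{proof}[Proof of Theorem~\ref{sharpthm}]
Let $V$ be a neighborhood of the connected sum of three trefoils. Its exterior is
$$X=(\Delta\times S^1)\cup X_1\cup X_2\cup X_3,$$
where $\Delta$ is a disk with three holes, $X_i$ is a trefoil exterior attached over the $i$th hole, and the circle fibers on $\partial X$ are meridians of $V$.

We construct disjoint oriented surfaces in $V$ that meet $\partial V$ in meridians. One of them, $Y$, has one further boundary curve in the interior of $V$, and this curve is $K$. We list the meridians in cyclic order along $V$, with signs recording their transverse orientations.

\emph{Construction for $g\geq2$.} Take three meridian disks with signs $+,+,-$, and tube the third to each of the others through the balls between them. The result is a non-separating oriented pair of pants $Q$. Take a shallow annulus that misses $Q$ and lies between the third disk and the first. Tube it along an excellent arc in the complement of $Q$ and the pocket, to obtain a surface $F$ oriented out of the enlarged pocket.

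Place $g$ fins of sign $-$ in the enlarged pocket. Join their free edges by $g-1$ bands along an excellent system of arcs, to form a connected oriented planar surface $Y$. Then $x(Q)=1$, $x(F)=2$, $x(Y)=g-1$, and the list of meridians is
$$F^+,\ Q^+,\ Q^+,\ Q^-,\ F^-,\ Y^-,\dots,Y^-.$$

\emph{Construction for $g=1$.} Take two shallow annuli with disjoint pockets, and tube them together along an excellent arc outside the pockets to obtain $F$. Place one fin in each pocket, with opposite signs. Join their free edges by a band along an excellent arc in the enlarged pocket, to form an oriented pair of pants $Y$. Put $Q=\emptyset$. Then $x(F)=2$, $x(Y)=1$, and the list is
$$F^-,\ Y^+,\ F^+,\ F^-,\ Y^-,\ F^+.$$

In both cases, $Q\cup F\cup Y$ cuts the exterior $Z$ of $K$ in $V$ into two excellent pieces. By Theorem~\ref{myers}, $Z$ is hyperbolic and these surfaces are essential in it.

Put $m=\ell-g$. Take $Y$, parallel copies $F_1,\dots,F_m$ of $F$ and parallel copies $Q_1,\dots,Q_g$ of $Q$, numbered in the direction of the normal. We join their meridians by vertical annuli over disjoint chords of $\Delta$, each chord pairing opposite signs.

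For $g\geq2$, the list consists of $m+2g$ positive entries followed by $m+2g$ negative entries:
$$F_1,\dots,F_m,\,Q_1,\dots,Q_g,\,Q_1,\dots,Q_g;\quad Q_g,\dots,Q_1,\,F_m,\dots,F_1,\,Y,\dots,Y.$$
Join the $i$th entry to the $i$th entry from the end. In the sequence $F_1,\dots,F_m,Q_1,\dots,Q_g$, this joins each of the first $g$ terms to $Y$, and each later term to the one $g$ places before it. So the resulting surface is connected. Its height function has oscillation $m+2g$ on $\Delta$.

For $g=1$, the list is
$$F_m^-,\dots,F_1^-,\,Y^+,\,F_1^+,\dots,F_m^+,\,F_m^-,\dots,F_1^-,\,Y^-,\,F_1^+,\dots,F_m^+.$$
Join the first $2m$ entries by nested chords, join the last $2m$ entries by nested chords, and join the middle two entries to each other. The first family connects $Y$ to $F_1$ and each $F_i$ to $F_{i+1}$, so the surface is connected. Relative to the central region of $\Delta$, the height is $-m$ inside the two nested families and $1$ inside the middle chord. So the oscillation is $m+1$.

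In both cases we obtain a Seifert surface of genus $\ell$ whose height function has oscillation $m+c/2$ on $\Delta$. At most three regions of $\Delta$ meet only one chord, and they include a highest and a lowest region. Draw the chords so that each of these regions contains a hole. The annuli are then essential in $X$. The Seifert surface is a union of essential surfaces along the incompressible torus $\partial X$, so it is incompressible.

We are free to choose which hole lies in which region. Let $S^+_\ell$ be such a surface with the first hole in a lowest region and the second in a highest region. Let $S_\ell^-$ be one with these two roles reversed.

The signs in each list sum to zero, so $\phi|_X=0$. Thus $Z$ is the only core block, and $n=0$. Fix a lift of $X$ to $\widehat E$, and in it a lift $\widehat X_i$ of $X_i$, with stabilizer $H_i$. Let $\Psi_i(h)$ be the infimum of the integers $k$ such that $H_i$ preserves a component of $\{h\leq k\}$.

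Suppose that $S$ is incompressible and misses $X_i$. Then $\Psi_i(h_S)$ is the value of $h_S$ on $\widehat X_i$. Indeed, an invariant component for a smaller $k$ would be separated from $\widehat X_i$ by a unique lift of $S$ bordering the region that contains $\widehat X_i$. That lift would be $H_i$-invariant, which is impossible because $H_i$ is not free. So $\Psi_1$ and $\Psi_2$ are gauges, and $\Psi_2-\Psi_1=\pm(\ell-g+c/2)$ on $S^\pm_\ell$. By $(***)$, the distance in $\IS(K)$ satisfies
\begin{equation}
\label{lower}
d(S^+_\ell,S^-_{\ell'})\geq(\ell-g)+(\ell'-g)+c\qquad(\ell,\ell'\geq g).
\end{equation}

The knot $K$ is a satellite, so its genus $g'$ satisfies $1\leq g'\leq g$. For $g\geq 2$, inequality \eqref{lower} and Theorem~\ref{mainthm} give
$$4g\leq d(S_g^+,S_g^-)\leq 2(g-g')+4g',$$
where we have used Lemma~\ref{descent} to move both surfaces into $\MS(K)$. Hence $g'=g$ in all cases. Take $\rho$ to be the vertex of $S_g^-$. The lower bounds in the theorem are cases of \eqref{lower}. The matching upper bounds follow from Theorem~\ref{mainthm} and Lemma~\ref{descent}.
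\end{proof}

\section{Surfaces of unbounded genus}
\label{treesect}

Fix $N\geq 1$. In a solid torus $V$, take a meridian disk with a small handle, $Q$, and shallow annuli $A_0,\dots,A_{2N}$ whose pockets are disjoint from each other and from $Q$. Modify them in the following order.
\begin{itemize}
\item[$\cdot$] For $i\geq1$, tube $A_i$ along an excellent arc in its own pocket, to obtain $F_i$.
\item[$\cdot$] Tube $A_0$ along an excellent arc in the region outside all the pockets, cut along $Q$, to obtain $F_0$.
\item[$\cdot$] Place a fin in the enlarged pocket of $F_0$. Attach two bands with interlaced ends to its free edge, along an excellent pair of arcs. Choose them so as to obtain an orientable genus one surface $Y$, bounded by a meridian and a knot $K$.
\end{itemize}
We call $Q$, $Y$ and the $F_i$ the \emph{pages}. They cut the exterior of $K$ in $V$ into excellent pieces, so that exterior is hyperbolic.

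Glue a solid torus $D\times S^1$ to $V$ so that the circle fibers on its boundary are meridians of $V$. There are infinitely many such fillings, and each gives $S^3$. By the hyperbolic Dehn surgery theorem~\cite{T2}, we can choose one for which $K\subset S^3$ is hyperbolic.

Let $M\subset E$ be the union of $D\times S^1$ and product neighborhoods of the pages. The components of $\overline{E\setminus M}$ are the excellent pieces. The thickened pages are attached over disjoint intervals of $\partial D$: one interval $I_Y$ for $Y$, one interval $I_Q$ for $Q$, and two intervals for each $F_i$.

Fix a disk $D=D\times\{*\}$. Choose an arc $\beta_i\subset F_i$ joining the two points of $F_i\cap D$, and thicken it to a band $\beta_i\times I\subset F_i\times I$. The union $P$ of $D$ and these bands is a planar surface with $2N+2$ boundary circles. The intervals $I_Y$ and $I_Q$ lie on different circles, so we regard $P$ as an annulus between those two circles, with $2N$ holes.

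Let $\gamma\subset P$ be an embedded arc from $I_Y$ to $I_Q$, considered up to isotopy with its ends in these intervals. It can be \emph{reduced}, meaning that it crosses the bands in arcs $\beta_i\times\{t\}$ and that no component of $\gamma\cap D$ has both ends in one interval. This position is unique up to isotopy through reduced arcs.

Define $S_\gamma$ to be the union of $(\gamma\cap D)\times S^1$, a copy $F_i\times\{t\}$ for each crossing of a band, and copies of $Y$ and $Q$ at the two ends. These pieces are glued in a chain, so $S_\gamma$ is a Seifert surface for $K$, and $S_\gamma\cap P=\gamma$. Disjoint reduced arcs give disjoint surfaces.

\begin{Claim}
\label{book}
The surface $S_\gamma$ is incompressible, and $M$ and the excellent pieces are $\pi_1$-injective in $E$. In $\widehat E$, each lift of $P$ is simply connected and meets each lift of $S_\gamma$ in at most one lift of $\gamma$.
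\end{Claim}

\begin{proof}
The universal cover of $M$ is a tree of pieces, each covering $D\times S^1$ or a thickened page. A component of the preimage of $S_\gamma$ is a union of simply connected sheets, each lying in one piece. Since $\gamma$ is reduced, the adjacency graph of these sheets maps locally injectively to the tree, and hence injectively. So the component is simply connected and has at most one sheet in each piece.

The same argument applies to $P$ and to the frontier of $M$ in $E$. That frontier is also $\pi_1$-injective in the excellent pieces, since they are boundary irreducible. The statements about fundamental groups follow from van Kampen's theorem.

A lift of $P$ and a lift of $S_\gamma$ in the same lift of $M$ determine two subtrees, whose intersection is connected or empty. Over each common vertex the two lifts meet in one segment, and the segments over adjacent vertices share an end. So the intersection of the lifts is connected or empty.
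\end{proof}

Any two arcs $\gamma,\gamma'$ can be reduced so that they intersect minimally and cross only in $D$. In this position, let $\delta(\gamma,\gamma')$ be the oscillation of $h_{S_\gamma}-h_{S_{\gamma'}}$ on $P$. It equals one if the arcs are disjoint.

\begin{Claim}
\label{crossing}
If $\gamma$ and $\gamma'$ cross, then the distance between $S_\gamma$ and $S_{\gamma'}$ in $\IS(K)$ is at least $\delta(\gamma,\gamma')$.
\end{Claim}

\begin{proof}
Around a crossing, the difference of heights takes values $j-1,j,j+1,j$ for some $j$. Its maximum and minimum on $P$ both occur at crossings. By Theorem~\ref{kakimizu}, it suffices to show that the values $j\pm1$ are still attained after any isotopy of the surfaces to transverse position.

Let $\widehat S$, $\widehat S'$ and $\widehat P$ be the lifts of $S_\gamma$, $S_{\gamma'}$ and $P$ through a lift of the crossing. A \emph{quadrant} is the intersection of a side of $\widehat S$ with a side of $\widehat S'$ in $\widehat E$. By Claim~\ref{book} and minimality, $\widehat S$ and $\widehat S'$ meet $\widehat P$ in two arcs that cross once. Again by minimality, each of the four resulting parts of $\widehat P$ meets $\partial\widehat P$ outside the lifts of $I_Y$ and $I_Q$. So each quadrant contains a lift $\widehat O$ of an excellent piece.

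This lift is not within bounded distance of $\widehat S\cup\widehat S'$. Otherwise its stabilizer would be covered by finitely many cosets of its intersections with the stabilizers of $\widehat S$ and $\widehat S'$, which are free groups. By B.~H.~Neumann's lemma~\cite{N}, one of these subgroups would have finite index. But the stabilizer of $\widehat O$ contains a closed surface group, so it is not virtually free.

Lifted isotopies move points a bounded distance, so all four quadrants remain non-empty after any isotopy. Two disjoint connected separating surfaces leave one quadrant empty. Hence the moved lifts still intersect, and near an intersection point the difference of heights takes the values $j\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{treethm}]
Consider the isotopy classes of arcs joining two given boundary circles of a four-holed sphere, with an edge between classes that have disjoint representatives. The classes correspond to reduced fractions $p/q$ with $q\geq0$ even, and $p/q$ is adjacent to $p'/q'$ when $|pq'-qp'|=2$. Every vertex has infinitely many neighbors. Each vertex other than $1/0$ has exactly one neighbor with smaller denominator and none with equal denominator. So this graph is the tree $\mathcal T$.

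Cut $P$ into $N$ concentric annuli with two holes each. In each of them, represent the vertices of $\mathcal T$ by arcs with the same two endpoints. Working outward from a root, we can choose these arcs so that adjacent vertices have representatives that are isotopic, fixing endpoints, to arcs with disjoint interiors. Choose the endpoints to match up, with the outermost ones in $I_Y$ and $I_Q$.

For $v=(v_1,\dots,v_N)\in\mathcal T^N$, let $\gamma_v$ be the concatenation of the corresponding arcs. Moving one coordinate to a neighbor gives an arc that can be pushed off $\gamma_v$. Hence
$$d(S_{\gamma_v},S_{\gamma_w})\leq\sum_i d_{\mathcal T}(v_i,w_i).$$

For the lower bound we use the two-dimensional form of Kakimizu's surgery (compare~\cite{Sch}). Let $\delta=\delta(\gamma_v,\gamma_w)$, and normalize the height functions $h,h'$ of the two arcs so that $0\leq h-h'\leq\delta$. For $0\leq k\leq\delta$, the function $\min(h,h'+k)$ is the height function of a 1-manifold in $P$, which consists of one arc from $I_Y$ to $I_Q$ and some closed curves. Consecutive functions differ by $0$ or $1$, so consecutive arcs can be made disjoint.

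Filling in all holes except the $i$th pair turns this sequence into a path in $\mathcal T$ from $w_i$ to $v_i$. Thus $d_{\mathcal T}(v_i,w_i)\leq\delta$. By Claim~\ref{crossing},
$$d(S_{\gamma_v},S_{\gamma_w})\geq\max_i d_{\mathcal T}(v_i,w_i)$$
whenever the right side is at least two. So $v\mapsto S_{\gamma_v}$ is a quasi-isometric embedding. For $N=1$ it preserves all distances of at least two. Every edge of $\mathcal T$ lies in a geodesic of length two, so it preserves distance one as well.

Finally, for each $k$ the ball of radius $k$ in $\mathcal T$ contains infinitely many points at mutual distance $2k$. Hence neither $\mathcal T$ nor $\IS(K)$ embeds quasi-isometrically in a locally finite graph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} J.~E. Banks, \emph{The quasi-isomorphism class of the Kakimizu complex}, New York J. Math. \textbf{23} (2017), 1173--1183.

\bibitem{Bu} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. (2) \textbf{52} (2006), 319--359.

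\bibitem{C-S} X. Chen and W. Shen, \emph{A linear bound on the diameter of the Kakimizu complex for hyperbolic knots}, arXiv:2508.03353.

\bibitem{E} J.~R. Eisner, \emph{Knots with infinitely many minimal spanning surfaces}, Trans. Amer. Math. Soc. \textbf{229} (1977), 329--349.

\bibitem{G} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{H} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies, vol. 86, Princeton University Press, 1976.

\bibitem{JPW} J. Johnson, R. Pelayo and R. Wilson, \emph{The coarse geometry of the Kakimizu complex}, Algebr. Geom. Topol. \textbf{14} (2014), 2549--2560.

\bibitem{K} O. Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem{M} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

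\bibitem{N} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{PYZC} G. Pan, C. You, J. Zhou and Y. Chen, \emph{Exchange complexes and contractibility of the complex of incompressible Seifert surfaces}, arXiv:2609.09224.

\bibitem{P} R. Pelayo, \emph{Diameter bounds on the complex of minimal genus Seifert surfaces for hyperbolic knots}, Ph.D. thesis, California Institute of Technology, 2007.

\bibitem{P-S} P. Przytycki and J. Schultens, \emph{Contractibility of the Kakimizu complex and symmetric Seifert surfaces}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1489--1508.

\bibitem{S-S} M. Sakuma and K.~J. Shackleton, \emph{On the distance between two Seifert surfaces of a knot}, Osaka J. Math. \textbf{46} (2009), 203--221.

\bibitem{S-T} M. Scharlemann and A. Thompson, \emph{Finding disjoint Seifert surfaces}, Bull. London Math. Soc. \textbf{20} (1988), 61--64.

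\bibitem{Sch} J. Schultens, \emph{The Kakimizu complex of a surface}, arXiv:1401.2111.

\bibitem{T} W.~P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem{T2} W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
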